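# Chain decompositions and log-concavity for fence lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of McConville, Sagan and Smyth that the lattice of order ideals of every fence has a symmetric, top-centered or bottom-centered chain decomposition. In particular these lattices, which are the refinement posets of hyperbinary partitions, are strongly Sperner. We also prove that their rank sequences are log-concave once the number of segments exceeds an absolute constant, whatever the segment lengths. Along the way we determine which circular fence lattices have symmetric chain decompositions, and which two-bridge links have Jones polynomials with unimodal absolute coefficients.

## 1. Introduction

A word $w=w_1\cdots w_\ell$ in the letters $U,D$ defines a *fence* $F(w)$ on the $n=\ell+1$ elements $0,\dots,\ell$. The element $i$ covers $i-1$ if $w_i=U$, and is covered by $i-1$ if $w_i=D$. The maximal chains, called *segments*, correspond to the runs of $w$. Let $L(w)$ be the lattice of order ideals, $a_j$ the number of ideals of size $j$, and $R_F(q)=\sum a_jq^j$. If $w$ contains both letters, identifying $0$ with $\ell$ gives a *circular fence*, with ideal lattice $\bar L(w)$.

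The polynomials $R_F$ are the numerators and denominators of the $q$-rationals of Morier-Genoud and Ovsienko [MO], who conjectured that they are unimodal. McConville, Propp and Sagan [MPS] showed that the hyperbinary partitions of an integer, ordered by refinement, form a lattice $L(w)$.

**Previous results.** Kantarcı Oğuz and Ravichandran [KR] proved the unimodality conjecture, in a stronger interlacing form. They also proved that $\bar L(w)$ is rank symmetric; Elizalde and Sagan [ES] gave a bijective proof. Unimodality for circular fences, apart from one family, was proved in [KOR].

McConville, Sagan and Smyth [MSS, Conjecture 1.5] conjectured that interlacing comes from a chain decomposition of $L(w)$. They proved this for at most three segments, for the $d$-divided fences studied by Gansner [Ga], and for some fences with one dominant segment.

Log-concavity can fail. For example, $U^2DUD^3$ has rank sequence $1,3,5,6,6,5,3,2,1$ [KR]. Conflitti [Co, Conjecture 4.1] conjectured it for the zigzags $UDUD\cdots$ with $n\ne3$.

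**New results.** The *center* of a saturated chain is the average of its ranks. Put $\varepsilon(w)=0$ if $w$ is a palindrome. Otherwise, look at the first position where $w$ differs from its reversal. Put $\varepsilon(w)=-1$ if $w$ has $U$ there, and $\varepsilon(w)=1$ if it has $D$.

**Theorem A** (the McConville–Sagan–Smyth conjecture). *Every $L(w)$ can be partitioned into saturated chains, each with center $n/2$ or $(n+\varepsilon(w))/2$.*

The rank intervals of these chains are nested. Hence $L(w)$ is *strongly Sperner*: no union of $k$ antichains is larger than the union of the $k$ largest ranks (see [MSS, §1]).

**Theorem B.** *The lattice $\bar L(w)$ has a symmetric chain decomposition if and only if the cyclic sequence of run lengths of $w$ is not of the form $(k,1,k,1)$.*

**Theorem C.** *There is an absolute constant $s_0$ such that every fence with at least $s_0$ segments satisfies $a_j^2\ge a_{j-1}a_{j+1}$ for all $j$.*

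The proof of Theorem C uses compactness and does not give a value of $s_0$. One of its ingredients also yields the following.

**Theorem D.** *Consider the two-bridge link with positive continued fraction $[c_1,\dots,c_k]$, where $c_1,c_k\ge2$. The absolute values of the coefficients of its Jones polynomial form a unimodal sequence if and only if $k\neq1$ and $(c_1,\dots,c_k)$ is not of the form $(c,1,c)$.*

The dictionaries in [MPS, §3] and [MO, Theorem 4] translate Theorems A and C as follows.

**Corollary.** *The refinement poset of hyperbinary partitions of $N$ is strongly Sperner for every $N$. Its length generating function $h_q(N)$ is log-concave whenever the binary expansion of $N$ has at least $s_0+3$ runs. For rational $x>1$, the numerator and denominator of $[x]_q$ are log-concave whenever the continued fraction of $x$ has at least $s_0+3$ terms.*

We do not use the earlier unimodality theorems, so Theorems A and B also reprove them.

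## 2. A local move

Identify an ideal with its indicator vector $x$. The letter $w_i=U$ imposes $x_{i-1}\ge x_i$, and $w_i=D$ imposes $x_{i-1}\le x_i$. Give $x$ the *weight* $\operatorname{wt}(x)=\sum(2x_i-1)$, summed over the elements of the fence or circular fence.

In a weighted poset, a *string* is a chain whose weights increase in steps of $2$. Its *offset* is the average of its weights. In $L(w)$, offset $e$ means center $(n+e)/2$.

Let $\mathsf C_b$ be the string with $b$ elements and offset $0$. Weights add in products. The standard decomposition of a product of two chains [BTK] partitions the product of $\mathsf C_b$ and a string of offset $e$ into strings of offset $e$.

Write $P\succeq Q$ if there is a bijection $Q\to P$ that preserves weight and order. Any partition of $Q$ into strings then gives one of $P$ with the same offsets.

**Lemma 1.** *For all words $u,v$ and all $b\ge1$,*
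$$L(u\,UD^bU\,v)\ \succeq\ L(u\,U^{b+2}\,v)\ \sqcup\ \big(\mathsf C_b\times L(u\,D\,v)\big),$$
*by a bijection that preserves $x_0$. The same holds with $U$ and $D$ exchanged. It also holds for $\bar L$ when all three words contain both letters.*

*Proof.* The factor $UD^bU$ imposes $x\ge z_0\le\dots\le z_b\ge y$. The $z_i$ are determined by their sum $z\in\{0,\dots,b+1\}$. The only conditions on $(x,z,y)$ are that $z=b+1$ forces $x=1$ and that $z=0$ forces $y=0$.

Split the allowed triples into the chain
$$(0,0,0)<(1,0,0)<(1,1,0)<\dots<(1,b+1,0)<(1,b+1,1)$$
and its complement
$$\{(x,z,y):1\le z\le b,\ x\le y\}.$$
The chain is isomorphic to $L(U^{b+2})$, and the complement to $\mathsf C_b\times L(D)$. Both isomorphisms preserve the weight and the end values $x,y$. The remaining coordinates interact with the factor only through $x$ and $y$, so we may leave them unchanged. Complementing all coordinates exchanges $U$ and $D$. ∎

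We call this the *move at the run $D^b$* (or $U^b$), and denote its outputs by $w'$ and $w''$. On run lengths it acts by
$$(\dots,a,b,c,\dots)\ \longmapsto\ w'=(\dots,a+b+c,\dots),\qquad w''=(\dots,a-1,1,c-1,\dots).$$
A zero is deleted, and if it has two neighbors they merge. The word $w''$ is shorter than $w$, while $w'$ has the same length and fewer runs. All our inductions are on length and then on the number of runs.

Put $[k]=t^{k-1}+t^{k-3}+\dots+t^{1-k}$ and $[k]_q=1+q+\dots+q^{k-1}$, where $q=t^2$. We use $[0]=0$ and the identity $[a][b]=[a+b-1]+[a-1][b-1]$. Let $T(w)$ and $Z(w)$ be the sums of $t^{\operatorname{wt}(x)}$ over $L(w)$ and $\bar L(w)$.

The base cases are as follows.

- If $w$ is constant or empty, $L(w)$ is one string of offset $0$.
- $L(U^aD^b)$ is an $(a+1)\times(b+1)$ grid with a new maximum. The grid splits into strings of offset $-1$. Adding the maximum to the longest string changes its offset to $0$. In particular,
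$$T(U^aD^b)=[a+b+2]+t^{-1}[a][b].\tag{1}$$
- $\bar L(U^aD^b)$ is $\mathsf C_a\times \mathsf C_b$ with a new minimum and a new maximum. Adding both to the longest string gives a symmetric chain decomposition.

## 3. Chain decompositions

### Proof of Theorem B

Call a cyclic word *exceptional* if its run lengths are $(k,1,k,1)$. Its lattice is a $(k+2)\times(k+2)$ grid with the two side corners removed, so
$$Z(w)=[k+2]^2-2.\tag{2}$$
The middle coefficients are $k+1,k,k+1$. Thus there is no symmetric chain decomposition.

Call a cyclic word *good* if it contains both letters and is not exceptional. By Lemma 1 and the base case, it suffices to find, for each good word with $s\ge4$ runs, a move with two good outputs.

*Case $s=4$.* Let the run lengths be $(a,b,c,d)$ and move at $b$. Then $w'$ has two runs and $w''=(a-1,1,c-1,d)$. This is good if $a\ne c$. If $b\ne d$, rotate the labels and argue in the same way. In the remaining case $a=c\ge2$ and $b=d\ge2$, and $w''$ is good because $d\neq1$.

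*Case $s=6$.* Label the runs $(a,b,c,d,e,f)$, in either direction, so that $a\le c$ and $a+c$ is the largest sum of two run lengths at distance two. Move at $b$. Then $w'=(a+b+c,d,e,f)$ is good, because $e<c+e\le a+c$.

The word $w''$ has two or six runs unless $a=1<c$, in which case $w''=(f+1,c-1,d,e)$. This is exceptional only if $c=2$, $e=1$ and $d=f+1$. Maximality of $a+c=3$ then forces $w=(1,1,2,2,1,1)$. For that word, move at the third run instead. The outputs $(1,5,1,1)$ and $(2,1,1,1)$ are good.

*Case $s\ge8$.* If some run has length at least $2$, move at a neighboring run. Both outputs have at least six runs. Otherwise any move gives a word $w'$ with $s-2$ runs and the word $w''=(3,1,\dots,1)$ with $s-4$ runs. Both are good. ∎

### Proof of Theorem A

We need strings with offsets in $\{0,\varepsilon(w)\}$. We may assume that $w$ is not constant and, by duality, that it begins with $U$. Let $s$ be its number of runs.

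*Suppose $w$ ends with $D$*, so that $\varepsilon(w)=-1$. The case $s=2$ is a base case. If $s\ge6$, move at the third run. Both outputs begin with $U$ and end with $D$, so induction applies.

Now let $w=U^aD^bU^cD^d$. The same argument works with the move at the second run if $a\ge2$, and with the move at the third run if $d\ge2$. If $a=d=1$, the move at the second run gives $U^{b+c+1}D$ and $DU^{c-1}D$. The latter word is constant, or one further move turns it into two constant words. So it contributes only strings of offset $0$.

*Suppose $w=UvU$*, so that $\varepsilon(w)=\varepsilon(v)$. The ideals with $(x_0,x_\ell)=(1,0)$ form a copy of $L(v)$ with the same weights. The others are those with $x_\ell\ge x_0$. Therefore
$$L(w)\succeq L(v)\sqcup\bar L(wU).$$
If $wU$ is good, induction and Theorem B finish the proof.

Otherwise $w=U^aDU^{a+c+1}DU^c$ with $a,c\ge1$. The move at the middle run gives $U^aD^{a+c+3}U^c$, which has the same $\varepsilon$ as $w$, and a constant word. Induction applies again. ∎

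## 4. Jones polynomials

Let $\mathcal P_c$ be the set of finite sums of terms $t^e[k]$ with $|e|\le c$ and $k\geq 1$. Then $\mathcal P_c\mathcal P_d\subseteq\mathcal P_{c+d}$. The coefficients $\phi_i$ of an element of $\mathcal P_c$ satisfy
$$\phi_i\le \phi_{i+2}\quad(i<-c),\qquad \phi_{i-2}\ge \phi_i\quad(i>c).\tag{3}$$
Theorem A gives $T(w)\in\mathcal P_1$. Now count the first element of the fence twice:
$$\Phi(w)=\sum_{x\in L(w)}t^{\operatorname{wt}(x)+2x_0-1}.$$
By Lemma 1, the move at a run of length $b$ gives $\Phi(w)=\Phi(w')+[b]\Phi(w'')$, and similarly for $T$. Exchanging $U$ and $D$ replaces $t$ by $t^{-1}$. When we specify $w$ by its run lengths, we take it to begin with $U$.

**Proposition 2.** *If $w$ has at least two runs and its run lengths are not of the form $(a,1,a)$, then $\Phi(w)\in\mathcal P_2$.*

*Proof.* Call these words *admissible*. In the variable $q$, counting the ideals of $U^aD^b$ with the first element doubled gives
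$$(1+q^2[a]_q)[b+1]_q+q^{a+b+2}.$$
For $U^{a-1}DU^{c-1}$ the count is $(1+q^2[a]_q)[c+1]_q-q^{a+1}$. After centering, and including the constant words, we have
$$\Phi(U^a)=[a+3]-t^{-a},\qquad \Phi(U^aD^b)=[a+b+3]+[a][b]-t^{b-a},$$
$$\Phi(U^{a-1}DU^{c-1})=[a+c+2]+t\Theta,\qquad\text{where }\Theta=[a][c]-t^{a-c}-t^{c-a}.$$

*Two runs.* The monomial $t^{b-a}$ is an end term of the summand $[\,|a-b|+1]$ of $[a][b]$. So $\Phi\in\mathcal P_1$.

*Three runs.* With $N=a+b+c$, one move gives
$$\Phi(a,b,c)=[N+3]+t[N]+[b-1][a+c+1]+t[b]\Theta.\tag{4}$$
There are three admissible cases, and in each (4) lies in $\mathcal P_2$.

- If $a\ne c$, then $\Theta\in\mathcal P_0$.
- If $a=c\ge2$ and $b\ge2$, then $\Theta-t^2-t^{-2}\in\mathcal P_0$, and $[b](t^2+t^{-2})=[b+2]+[b-2]$.
- If $a=c=1$, the last two terms of (4) sum to $t^{-2}$ for $b=2$, and to $t^{-1}[b]+[b-3]$ for $b\ge3$.

For more runs we look for a move with admissible outputs. This depends only on the run lengths, which we may read in either direction.

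*Four runs $(a,b,c,d)$.* If $a\ge2$, the move at $b$ gives words with two or four runs. The case $d\ge2$ is symmetric. If $a=d=1$ and $c\ge3$, the move at $b$ gives a two-run word and $(1,c-1,1)$. The case $b\ge3$ is symmetric. Four words remain, and one move computes each:
$$\Phi(1,1,1,1)=[7]+[5]+1,\qquad \Phi(1,2,2,1)=[9]+[7]+2[5]+[3],$$
$$\Phi(1,2,1,1)=[8]+[6]+[4]+t^{-1},\qquad\Phi(1,1,2,1)=[8]+[6]+[4]+t.$$

*Runs $(b_1,\dots,b_s)$ with $s\ge5$.* Assume $b_1\ge b_s$ and move at the second run. Then $w'$ has at least three runs and its first run is longer than its last, so it is admissible. The word $w''$ is admissible too:

- If $b_3\ge2$, it has at least four runs.
- If $b_3=1<b_1$, it is $(b_1-1,b_4+1,\dots,b_s)$, whose second entry exceeds $1$.
- If $b_3=b_1=1$, it is $(b_4+1,\dots,b_s)$ with $b_s=1$. ∎

### Proof of Theorem D

Let $w$ have run lengths $(c_1-1,c_2,\dots,c_{k-1},c_k-1)$, or let $w=U^{c_1-2}$ if $k=1$. By [MO, Theorem 4 and Proposition A.1], building on [LS], the absolute values of the Jones coefficients are the coefficients of $qR+(1-q)R_0$. Here $R=R_{F(w)}$, and $R_0$ counts the ideals with $x_0=0$. After centering, this polynomial is $\Phi(w)$.

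For $k=1$ its coefficients begin $1,0,1$. By (4),
$$\Phi(a,1,a)=[2a+4]+t([a+1]^2-2),$$
which has consecutive coefficients $a+1,a,a+1$. So the excluded links are not unimodal.

In all other cases $\Phi(w)=\sum \phi_it^i\in\mathcal P_2$. If its exponents are odd, (3) gives unimodality. If they are even, it suffices to prove $\phi_0\ge\min(\phi_{-2},\phi_2)$.

Let $T_{xy}$ be the part of $T(w)$ with end values $x,y$, and put $\Delta=T_{10}-T_{01}$. Summing over the one new element gives
$$Z(wUU)=t^{-1}T_{00}+[2]T_{01}+tT_{11},\qquad Z(wDD)=t^{-1}T_{00}+[2]T_{10}+tT_{11}.$$
Consequently
$$\Phi(w)=Z(wUU)+t\Delta=Z(wDD)-t^{-1}\Delta.$$
(A related connection with circular fences appears in [RY].)

Both polynomials $Z$ are invariant under $t\mapsto t^{-1}$, by Theorem B and (2). Hence so is $\Delta$, and $t\Delta$ has equal coefficients at $t^0$ and $t^2$. If $wUU$ is good, Theorem B therefore gives $\phi_0\ge \phi_2$. Similarly, $\phi_0\ge \phi_{-2}$ if $wDD$ is good.

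One of the two words is good. Indeed, if $wUU$ is exceptional then $w$ contains $UU$, so $wDD$ contains both $UU$ and $DD$. ∎

## 5. Concavity near the middle

From now on $c$ and $C$ denote positive constants that may change from line to line.

**Lemma 3.** *There is an absolute constant $C$ such that $\Phi(u)T(v)\in\mathcal P_C$ for all words $u,v$.*

*Proof.* Moves reduce both words to at most two runs. If $u$ has two runs, both factors lie in $\mathcal P_1$. So by duality assume $u=U^a$. By (1), it is enough to multiply $\Phi(U^a)$ by $[k]$ with $k\ge2$, by $T(UD)$, and by $T(DU)$.

In the variable $q$, we thus consider $P=(1+q^2+\dots+q^{a+2})Y$, where $Y$ is $[k]_q$, or $1+2q+q^2+q^3$, or the reversal of that cubic. We have
$$(1-q)P=(1-q+q^2)Y-q^{a+3}Y.$$
The first term is respectively $[k+2]_q-q-q^k$, or $1+q+2q^3+q^5$, or its reversal. Each has nonnegative coefficients. When $Y=[k]_q$ with $k>a+2$, use instead
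$$(1-q)P=(1-q^k)(1+q^2+\dots+q^{a+2}).$$
The finitely many cases where $Y$ is one of the two cubics and $a\le1$ are covered by enlarging $C$.

In every remaining case, the exponents of the positive monomials are at most those of the negative ones. The $i$th smallest positive monomial has exponent $i+O(1)$. The $i$th largest negative one has exponent $\deg P-i+O(1)$. Pair them and divide by $1-q$. This writes $P$ as a sum of intervals of powers of $q$, each centered within $O(1)$ of $\frac12\deg P$. ∎

**Proposition 4.** *There is an absolute constant $C$ with the following property. If a fence has at least six segments, one of which has $k+1$ elements, then*
$$2a_j\ge a_{j-1}+a_{j+1}\qquad\text{whenever }|2j-n|\le k-C.$$

*Proof.* Deleting the segment leaves a fence $F_1$ attached to its minimum and a fence $F_2$ attached to its maximum. Write the weight generating function of $F_i$ as $T_i=A_i+B_i$, where $A_i$ counts the ideals omitting the attached end. Put $\Phi_i=t^{-1}A_i+tB_i$. If $F_1$ is empty, take $(A_1,B_1)=(1,0)$. If $F_2$ is empty, take $(A_2,B_2)=(0,1)$.

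An ideal contains none, part or all of the segment, so
$$T=t^{-k-1}A_1T_2+[k]T_1T_2+t^{k+1}T_1B_2.$$
Hence
$$(t^{-1}-t)T=t^{-k-1}\Phi_1T_2-t^{k+1}T_1\Phi_2.$$
Both $\Phi_1T_2$ and $T_1\Phi_2$ lie in $\mathcal P_C$. If neither $F_i$ is empty, this is Lemma 3. If one is empty, the other has at least four segments, and Proposition 2 and Theorem A apply.

By (3), the coefficients of the right side are nonincreasing, in steps of two, over the exponents of absolute value at most $k-C$. The coefficient of $t^{2j-n-1}$ on the left is $a_j-a_{j-1}$. ∎

## 6. Two analytic lemmas

Let $H$ be a disjoint union of fences, with single points allowed, and let $0<r\le1$. Choose an ideal $I$ with probability proportional to $r^{|I|}$, and put $S_H=|I|$. For a segment $K$ define
$$g(K)=\min\Big(|K|,\frac1{1-r}\Big),\qquad\text{and put}\qquad V_p(H)=r\sum_K g(K)^p.$$
Note that $[k]_r$ lies within absolute constant factors of $\min(k,1/(1-r))$.

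**Lemma 5.** *Uniformly in $H$ and $r$:*

(i) *For each $p\ge1$, the $p$th cumulant of $S_H$ is $O_p(V_p(H))$.*

(ii) *For $|\theta|\le\pi$, we have $\ |\mathbb Ee^{\mathrm i\theta S_H}|\le\prod_K\big(1+c\,r\,g(K)^2\theta^2\big)^{-1/8}$.*

*Proof.* Components are independent, so assume $H$ is connected. For a minimal element $v$, let $B_v=\{y:y\ge v\}$. Condition on $I\setminus B_v$. The possible sets $I\cap B_v$ then have size generating function
$$\psi(q)=1+q[k']_q[k'']_q.$$
Each of $k',k''$ equals $|K|$ or $|K|-1$ for the corresponding segment $K$ through $v$, and equals $1$ for a missing segment. In particular $\Pr(v\in I)\le\min(1,r/(1-r)^2)\le4r$.

(i) Let $N=|I\cap K|$. Deleting the top element of $I\cap K$ shows that $\Pr(N=y+1)\le r\Pr(N=y)$ for $y\ge1$. Thus $\Pr(N>y)\le4r^{y+1}$. Since also $N\le|K|$, we get $\mathbb EN^p=O_p(r\,g(K)^p)$.

Write $S_H=\sum Y_i$, where $Y_i$ counts the elements of $I$ in the $i$th segment from the left but not in the previous one. The indicators of the elements form a Markov chain. A maximal element is absent with conditional probability at least $1/2$, given all other elements. So two copies of the chain can be coupled at each maximal element with probability at least $1/2$. Conditioning on $Y_1,\dots,Y_i$ therefore changes the law of $(Y_{i+d},Y_{i+d+1},\dots)$ by at most $\varphi=C2^{-d/2}$ in total variation.

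Ibragimov's inequality [Bi, §20, Lemma 1] now gives
$$|\operatorname{Cov}(X,X')|\le2\varphi^{1/a}\|X\|_a\|X'\|_b\qquad(1/a+1/b=1)$$
for functions $X$ of this past and $X'$ of this future.

Consider $i_1\le\dots\le i_p$ with largest consecutive gap $d$. The joint cumulant of $Y_{i_1},\dots,Y_{i_p}$ would vanish if the groups on the two sides of that gap were independent. Expand it in moments and apply the inequality above together with Hölder's inequality. The joint cumulant is then
$$O_p\Big(2^{-d/(2p)}\prod_h\|Y_{i_h}\|_p\Big).$$
A given index lies in $O_p((d+1)^{p-1})$ tuples with largest gap $d$. Summing and using the AM–GM inequality gives $O_p(\sum_i\mathbb EY_i^p)=O_p(V_p(H))$.

(ii) Assume $k'\ge k''$ and put $g=\min(k',1/(1-r))$. Let $\chi$ be the conditional characteristic function of $|I\cap B_v|$. We claim that
$$|\chi(\theta)|\le(1+crg^2\theta^2)^{-1/2}.\tag{5}$$
We use the identity $1-|\mathbb Ee^{\mathrm i\theta X}|^2=\mathbb E\big(1-\cos\theta(X-X')\big)$, where $X'$ is an independent copy of $X$.

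If $g<2$, then $\psi(r)\le5$. The probabilities of the values $0$ and $1$ have product at least $r/25$, and (5) follows.

If $g\ge2$, then $r\ge1/2$. The variable is $0$ with probability at most $\min(2/3,C/g)$. Otherwise it has an independent summand $G$ with $\Pr(G=y)\propto r^y$ on $0\le y<k'$. Summing the geometric series gives $|\chi(\theta)|\le C/(g|\theta|)$. Also $G$ takes each of $0,\dots,\lfloor g\rfloor-1$ with probability at least $c/g$, which gives $1-|\chi(\theta)|\ge c\min(1,g^2\theta^2)$. These two bounds imply (5).

The sets $B_v$ for every second minimal element are disjoint and nonadjacent, so they are conditionally independent given the rest. Multiply (5) over each of the two parity classes and take the geometric mean. Each $v$ lies on at most two segments, and these satisfy $g(K)\le 2g$. This proves (ii). ∎

**Lemma 6.** *Let $h\ge0$ be log-concave on $\mathbb R$, let $0<\kappa\le\infty$, and suppose $\tilde h(x)=\int_{x-\kappa}^xh$ is finite. Fix $x$ such that $\tilde h(x)>0$ and $h$ is differentiable at the finite endpoints of the window $(x-\kappa,x)$. If $\tilde h'(x)^2\le\tilde h(x)\tilde h''(x)$, then either*

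(a) *$h$ vanishes outside the window, or*

(b) *$h$ is positive and $\log h$ is affine on the window.*

*Proof.* Put $y=x-\kappa$, with $h(y)=h'(y)=0$ if $y=-\infty$. At $x$ we have
$$\tilde h'^2-\tilde h\tilde h''=\big(h(x)\tilde h'-h'(x)\tilde h\big)+\big(h'(y)\tilde h-h(y)\tilde h'\big).$$
If $h(x)=0$, the first bracket vanishes. Otherwise put $u=h'(x)/h(x)$. By log-concavity, $e^{-uz}h(z)$ is nondecreasing for $z\le x$. The first bracket equals
$$h(x)\int_y^xe^{uz}\,d\big(e^{-uz}h(z)\big).$$
This is nonnegative, and it is zero only in case (b). The second bracket is treated symmetrically. So unless (b) holds, $h(x)=h(y)=0$, which gives (a). ∎

## 7. Proof of Theorem C

Suppose there is a sequence of fences $F$, with numbers of segments tending to infinity, and indices $j$ such that $a_j^2<a_{j-1}a_{j+1}$. All limits are along this sequence, and we pass to subsequences freely. Constants may depend on the sequence.

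Since $0<j<n$, we can choose $r>0$ so that $S=S_F$ has mean $j$. After dualizing, we may assume $r\le1$. The probabilities $\Pr(S=i)$ also violate log-concavity at $j$. We will contradict this using the identity
$$y_j^2-y_{j-1}y_{j+1}=(y_j-y_{j-1})(y_{j+1}-y_j)-y_j(y_{j+1}-2y_j+y_{j-1}).\tag{6}$$

### Step 1. Scales

Let $\nu\to\infty$ be the number of minimal elements. An ideal of size $i$ lies within distance $i$ of its minimal elements. So for fixed $i$ we have $a_i=\binom \nu i+O_i(\nu^{i-1})$. Log-concavity therefore holds eventually at any bounded index, and $j\to\infty$.

Put $\sigma^2=V_2(F)$. By Lemma 5(i), $j\le CV_1(F)\le C\sigma^2$, so $\sigma\to\infty$.

List the segments as $K_1,K_2,\dots$ in order of decreasing size. Put $k_i=|K_i|-1$ and $g_i=g(K_i)$. Assume $g_i/\sigma\to\gamma_i$ for each $i$. Let $m\in\{0,1,\dots,\infty\}$ be the number of positive $\gamma_i$, and put
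$$\delta=1-\sum_i\gamma_i^2\ge0.$$

If $m\ge1$, then $r\to1$, and we may assume
$$\sigma(1-r)\to\beta\in[0,\infty),\qquad k_i/\sigma\to\kappa_i\in(0,\infty]\quad(i\le m).$$
Here $\kappa_1\ge\kappa_2\ge\cdots$, and $\kappa_i=\infty$ is possible only if $\beta>0$.

Let $G_i$ be independent with $\Pr(G_i=y)\propto r^y$ on $0\le y<k_i$. For $i\le m$, the variable $G_i/\sigma$ converges, with all moments, to a variable $\Gamma_i$ with density proportional to $e^{-\beta x}$ on $(0,\kappa_i)$. Its mean $\mu_i$ satisfies $0<\mu_i\le\kappa_i/2$, and its variance is $O(\gamma_i^2)$.

### Step 2. Removing the long segments

For finite $l\le m$, put $H_l=F\setminus(K_1\cup\dots\cup K_l)$. Call a segment *open* if the ideal contains its minimum but not its maximum. Otherwise it is *empty* or *full*.

Whatever the ideal is outside $K_i$, all $k_i$ open states of $K_i$ are allowed. So $K_i$ fails to be open with probability $O(1/g_i)$. Thus $K_1,\dots,K_l$ are all open with probability tending to $1$. On that event $S$ has the law of the independent sum
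$$e_l+G_1+\dots+G_l+S_{H_l},$$
where $e_l\le l$ is the number of distinct minima of these segments. Since $\operatorname{Var}S=O(\sigma^2)$, it follows that
$$j=\sigma(\mu_1+\dots+\mu_l)+\mathbb ES_{H_l}+o(\sigma).\tag{7}$$

Summing over all patterns of empty, open and full segments gives the exact expansion
$$R_F=q^{e_l}R_{H_l}\prod_{i\le l}[k_i]_q+\sum_\omega q^{e_\omega}R_\omega\prod_{i\text{ open in }\omega}[k_i]_q.\tag{8}$$
Here $\omega$ runs over the patterns that are not all open. The exponent $e_\omega\ge0$ is $O(l)$ plus the sum of the $k_i$ over the full segments. The polynomial $R_\omega$ counts the compatible ideals of $H_l$, so $0\le R_\omega\le R_{H_l}$ coefficientwise.

### Step 3. The limit law

If $m$ is finite, take $l=m$. Otherwise let $l\to\infty$ slowly enough that:

- $l=o(\sigma)$, and $K_1,\dots,K_l$ are all open with probability tending to $1$;
- $r\sum_{i\le l}g_i^2/\sigma^2\to1-\delta$;
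- $\sum_{i\le l}(G_i-\mathbb EG_i)/\sigma$ converges in law to $\sum_i(\Gamma_i-\mu_i)$.

In either case $g_{l+1}=o(\sigma)$. Passing to $H_l$ affects at most $2l$ of the other segments, and removes at most two elements from each. Hence
$$\delta/9-o(1)\le V_2(H_l)/\sigma^2\le\delta+o(1).$$

For $p\ge3$ we have $V_p(H_l)\le g_{l+1}^{p-2}\sigma^2=o(\sigma^p)$. By Lemma 5(i), we may assume that $(S_{H_l}-\mathbb ES_{H_l})/\sigma$ converges in law to $\tau \mathcal N$, with $\mathcal N$ standard normal and $\tau\ge0$. If $\delta=0$, then $\tau=0$. If $\delta>0$, Lemma 5(ii) at $\theta=1/\sigma$ shows that $\tau>0$.

Thus $(S-j)/\sigma$ converges in law to $X_0$, where
$$X_d=\tau \mathcal N+\sum_{d<i\le m}(\Gamma_i-\mu_i)$$
and all summands are independent.

### Step 4. The position of $j$ when $\delta=0$

We claim that if $\delta=0$, then
$$\mu_1\le\sum_{i=2}^m\Big(\frac{\kappa_i}2-\mu_i\Big).\tag{9}$$

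Here $m\geq 1$, so $k_1\to\infty$. The mean of $S$ increases with $r$, and at $r=1$ it is within $1/2$ of $n/2$ by Theorem A. So $j\le(n+1)/2$. Concavity at $j$ would imply log-concavity there, so Proposition 4 forces
$$j\le(n-k_1)/2+O(1).\tag{10}$$

Take $l=m$ if $m$ is finite. Otherwise take any fixed $l$ with $\gamma_{l+1}<\gamma_1$. Eventually all segments of $H_l$ have size less than $1/(1-r)$.

The derivative of the mean with respect to $\log r$ is the variance. Integrate from $r$ to $1$ using Lemma 5(i), and apply Theorem A to the at most $l+1$ components of $H_l$. This gives
$$\big|\mathbb ES_{H_l}-|H_l|/2\big|\le(l+1)/2+C(1-r)V_2(H_l).\tag{11}$$
Now combine (7), (10), (11) and $n=\sum_{i\le l}k_i+|H_l|+O(l)$. We obtain
$$\mu_1\le\sum_{i=2}^l\Big(\frac{\kappa_i}2-\mu_i\Big)+C\beta\sum_{i>l}\gamma_i^2.$$
Letting $l\to m$ proves (9). In particular, $\delta=0$ forces $m\ge2$. The next two steps cover all remaining cases.

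### Step 5. The case $\delta=0$ and $m\in\{2,3\}$

Put $H=H_m$ and $M=\mathbb ES_H$. By (7) and (9),
$$\frac{j-M}\sigma\to x=\sum_{i\le m}\mu_i,\qquad 0<x\le\frac12\sum_{i=2}^m\kappa_i.$$

Multiply (8) by $r^M/R_H(r)$. Let $y_i$ be the resulting coefficients of $R_F$, and let $B=\sum b_iq^i$ be the resulting multiple of $R_H$. Then $b_i=r^{M-i}\Pr(S_H=i)$. Only indices $i\le j+1$ will matter, and on that range $r^{M-i}$ is bounded. We claim that on that range
$$\sum b_i\to1,\qquad\sum(i-M)^2b_i=o(\sigma^2),\qquad\max b_i\to0,\tag{12}$$
and, for each fixed $\eta>0$,
$$b_i=o(1/\sigma)\quad\text{uniformly for }|i-M|\ge\eta\sigma.\tag{13}$$

The first two statements follow from $\operatorname{Var}S_H=o(\sigma^2)$. The third follows from Lemma 5(ii) and Fourier inversion, because the number of segments of $H$ tends to infinity.

For (13), note that the centered form of $R_H$ lies in $\mathcal P_4$ by Theorem A. Also $M=|H|/2+o(\sigma)$ by (11). By (3), $b_i$ is therefore at most the average of the next $\lfloor\eta\sigma/2\rfloor$ coefficients toward $M$. Their sum is $o(1)$ by (12).

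The rescaled expansion (8) reads
$$\sum y_iq^i=q^{e_m}B\prod_{i\le m}[k_i]_q+\frac{\mathcal E}{(1-q)^{m-1}}.\tag{14}$$
Here $\mathcal E$ is a sum of boundedly many terms $\pm q^eB'$ with $0\le B'\le B$ coefficientwise. Each $e\ge0$ is within $O(1)$ of the sum of a subset of the $k_i$.

*Suppose $m=2$.* Since $0<x\le\kappa_2/2$, every such $j-e$ is at distance at least $c\sigma$ from $M$. By (12)–(14), we have $y_j=O(\sigma)$, both first differences in (6) tend to $1$, and the second difference is $o(1/\sigma)$. So (6) tends to $1$, a contradiction.

*Suppose $m=3$.* Now $x\le\kappa_2\le\kappa_1$. By (12) and (14),
$$y_j/\sigma^2\to\tfrac12\big(x^2-\max(x-\kappa_3,0)^2\big),$$
and both first differences, divided by $\sigma$, tend to $\min(x,\kappa_3)$.

The second difference is the coefficient of $q^{j+1}$ in
$$q^{e_3}(1-q^{k_1}-q^{k_2}+q^{k_1+k_2})[k_3]_qB+\mathcal E.$$
The terms $-q^{k_1}$ and $-q^{k_2}$ contribute nonpositively. The term $q^{k_1+k_2}$ and the error $\mathcal E$ contribute $o(1)$. So the second difference is at most $1+o(1)$, and it is at most $o(1)$ if $x>\kappa_3$.

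Hence the lower limit of (6) divided by $\sigma^2$ is at least $x^2/2$ if $x\le\kappa_3$, and at least $\kappa_3^2$ otherwise. This is again a contradiction.

### Step 6. The case $\delta>0$ or $m\ge4$

We first show that
$$|\mathbb Ee^{\mathrm iuS/\sigma}|\le C(1+|u|)^{-4}\qquad(|u|\le\pi\sigma).\tag{15}$$

If $\delta>0$, take $l$ as in Step 3. Split the segments $K_i$ with $i>l$ into sixteen groups, each contributing at least $c\sigma^2$ to $V_2(F)$. This is possible because each segment contributes $o(\sigma^2)$. Lemma 5(ii) then gives (15).

If $m\ge4$, use (8) with $l=4$. It gives
$$|R_F(re^{\mathrm i\theta})|\le CR_{H_4}(r)\,|1-re^{\mathrm i\theta}|^{-4}\qquad\text{and}\qquad R_F(r)\ge c\sigma^4R_{H_4}(r),$$
and (15) follows.

Let $f_d$ be the density of $X_d$ whenever $X_d$ is nondegenerate. It is log-concave, since convolution and nondegenerate weak limits preserve log-concavity. Also $f_0(0)>0$, because $X_0$ has mean zero.

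Apply Fourier inversion to $y_i=\Pr(S=i)$, with dominated convergence justified by (15). Then $\sigma y_j\to f_0(0)$. The first differences times $\sigma^2$ tend to $f_0'(0)$, and the second difference times $\sigma^3$ tends to $f_0''(0)$. So (6) gives
$$f_0'(0)^2\le f_0(0)f_0''(0).\tag{16}$$
This is false for a normal density, so $m\ge1$.

Put $h_d(x)=e^{\beta x}f_d(x)$. Then $h_0$ also satisfies (16), and
$$h_{d-1}(x-\mu_d)=\text{const}\cdot\int_{x-\kappa_d}^{x}h_d.\tag{17}$$
The characteristic function of $X_1$ is $O(|u|^{-3})$, so $h_1$ is continuously differentiable. Lemma 6 therefore applies to $h_1$ with the window $W_1=(\mu_1-\kappa_1,\mu_1)$, which contains $0$.

If $\tau>0$, then $f_1$ is positive, real analytic and integrable on $\mathbb R$. This excludes both (a) and (b). So $\tau=\delta=0$ and $m\ge4$.

Alternative (a) would give $X_1\le\mu_1$ almost surely, and hence $\sum_{i=2}^m(\kappa_i-\mu_i)\le\mu_1$. This contradicts (9). So (b) holds: for some $\lambda$, the function $h_1$ is a positive multiple of $e^{\lambda x}$ on $W_1$.

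We show by induction that for $2\le d<m$, the function $h_d$ is a positive multiple of $e^{\lambda x}$ on
$$W_d=W_{d-1}+(\mu_d-\kappa_d,\ \mu_d)\ \supseteq\ W_{d-1}.$$
A log-concave function is differentiable outside a countable set. So by (17) and the induction hypothesis, Lemma 6 applies to $h_d$ at all but countably many $x\in W_{d-1}+\mu_d$.

Since $\kappa_d\le\kappa_1$, the windows of these points have no common interval. Thus (a) cannot hold at all of them, and (b) holds at one. It follows that (a) holds at none:

- If $\kappa_d<\infty$, then (b) and continuity at the endpoints make $h_d$ positive on an interval longer than $\kappa_d$.
- If $\kappa_d=\infty$, then by (17), alternative (b) forces $\lambda>0$, whereas (a) forces $\lambda=0$.

So $\log h_d$ is affine on all these overlapping windows, whose union is $W_d$. By (17) its slope is $\lambda$. This completes the induction.

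If $m$ is finite, $h_{m-1}$ is supported on an interval of length $\kappa_m$ that is bounded below. But $W_{m-1}$ is either unbounded below or has length at least $\kappa_1+\kappa_2>\kappa_m$. This is impossible.

If $m=\infty$, every probability density $f_d$ with $d\geq1$ is a multiple of $e^{(\lambda-\beta)x}$ on $W_1$. The $f_d$ are therefore uniformly bounded on a fixed neighborhood of $0$. This is impossible because $X_d\to0$ in probability.

Every case has led to a contradiction, which proves Theorem C. ∎

## References

[Bi] P. Billingsley, *Convergence of Probability Measures*, Wiley, 1968.

[BTK] N. G. de Bruijn, C. van Ebbenhorst Tengbergen, D. Kruyswijk, On the set of divisors of a number, *Nieuw Arch. Wiskunde* 23 (1951).

[Co] A. Conflitti, On Whitney numbers of the order ideals of generalized fences and crowns, arXiv:math/0505636.

[ES] S. Elizalde, B. E. Sagan, Partial rank symmetry of distributive lattices for fences, arXiv:2201.03044.

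[Ga] E. R. Gansner, On the lattice of order ideals of an up-down poset, *Discrete Math.* 39 (1982).

[KOR] E. Kantarcı Oğuz, C. Y. Özel, M. Ravichandran, Chainlink polytopes and Ehrhart equivalence, *Ann. Comb.* (2024).

[KR] E. Kantarcı Oğuz, M. Ravichandran, Rank polynomials of fence posets are unimodal, *Discrete Math.* 346 (2023), arXiv:2112.00518.

[LS] K. Lee, R. Schiffler, Cluster algebras and Jones polynomials, *Selecta Math.* 25 (2019).

[MO] S. Morier-Genoud, V. Ovsienko, $q$-deformed rationals and $q$-continued fractions, *Forum Math. Sigma* 8 (2020).

[MPS] T. McConville, J. Propp, B. E. Sagan, Hyperbinary partitions and $q$-deformed rationals, arXiv preprint, 2025.

[MSS] T. McConville, B. E. Sagan, C. Smyth, On a rank-unimodality conjecture of Morier-Genoud and Ovsienko, *Discrete Math.* 344 (2021), arXiv:2008.13232.

[RY] X. Ren, K. Yanagawa, Transposes in the $q$-deformed modular group and their applications to $q$-deformed rational numbers, arXiv:2502.02974.
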